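\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\mN}{\mathsf N}
\newcommand{\mt}{\mathsf t}
\newcommand{\mx}{\mathsf p}

\title{The complete Fundamental diagram\\ of a deterministic two-way flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Blank's deterministic lattice model of oppositely charged particles in a constant field. For every pair of particle densities we find all possible values of the average velocities. Depending on the densities, they form one point, a segment together with a point, or two points, one of which lies on a plateau of constant current. This determines the Fundamental diagram in the hysteresis region and corrects the known formulas in a part of the jammed region. We also find the exact region where the velocities exist for all configurations, prove that they exist almost surely for every ergodic initial distribution, and compute them for Bernoulli distributions.
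\end{abstract}

\noindent{\bf Keywords}: driven diffusive system, traffic flow, Fundamental diagram, hysteresis.

\section{Introduction}\label{s:intro}

Since the work of Katz, Lebowitz and Spohn \cite{KLS}, lattice gases driven by a field have served as basic models of transport far from equilibrium. The first thing one wants to know about such a model is its Fundamental diagram, the relation between densities and average velocities. A deterministic system may remember much more of its initial state than the densities, and then the diagram is multivalued (see e.g.\ \cite{Bl05}).

We study the following model, due to Blank \cite{Bl}. Each site of $\Z$ is vacant ($\cdot$) or holds a positive ($+$) or a negative ($-$) particle. At every time step all positive particles try to move one site to the right and all negative ones try to move one site to the left. A particle stays in place if the site ahead of it holds a particle of the same sign. Two particles in the position ${+}{-}$ stop and exchange their sites $\tau$ steps later (a \emph{short} interaction). Two particles in the position ${+}{\cdot}{-}$ do so $\tau+1$ steps later (a \emph{long} interaction). Here $\tau\ge1$ is a fixed integer.

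Denote by $\rho,\tr$ the densities of positive and negative particles and by $V,\tilde V$ the absolute values of their average velocities. Set
\[
\rho_0:=1-\rho-\tr,\qquad \kappa:=\rho_0-\tau(\rho-\tr),\qquad \tk:=\rho_0+\tau(\rho-\tr),
\]
and
\[
\bU:=\begin{cases}
\Big(\frac{1+(\tau-1)(\rho-\tr)}{1+(\tau-1)(\rho+\tr)},\ \frac{1+(\tau-1)(\tr-\rho)}{1+(\tau-1)(\rho+\tr)}\Big)&\text{if }\kappa,\tk\ge0,\\[2mm]
\big(\frac1\tau(\frac1\rho-1),\ \frac1\tau\big)&\text{if }\kappa<0,\\[1mm]
\big(\frac1\tau,\ \frac1\tau(\frac1{\tr}-1)\big)&\text{if }\tk<0.
\end{cases}
\]
Theorem 1.2 of \cite{Bl} states that $(V,\tilde V)=\bU$ in the three regions
\[
A=\{\kappa>\rho,\ \tk>\tr\},\qquad B=\{\kappa>\rho,\ \tk<0\},\qquad C=\{\kappa<0,\ \tk>\tr\}.
\]
For the remaining hysteresis region $H$ that paper gives no formula, and it leaves open whether the velocities of nonperiodic configurations exist there. We are not aware of later results on this model.

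The regions $B$ and $C$ have to be reconsidered as well. Here is a trajectory of spatial period 11 with $\tau=2$; each line is preceded by its time.
\begin{center}\begin{minipage}{0.92\textwidth}
\begin{verbatim}
0 +++++.---..     7 ++-++.--+..    14 +-++-..+.+-    21 -+..++-.+-+
1 +++++.---..     8 ++-+-.+-.+.    15 +-+-+...+-+    22 -.+.+-+.-++
2 +++++.---..     9 +-++-.+-..+    16 -++-.+..+-+    23 +..++-+.-+-
3 ++++-.+--..    10 +-+-+.-+..+    17 -+-+..+.-++    24 .+.+-++.-+-
4 ++++-.+--..    11 -++-+.-.+.+    18 ++-.+.+.-+-    25 ..++-+-.+-+
5 +++-+.-+-..    12 -+-++.-..++    19 +-+..++.-+-    26 +.+-++-.+-.
6 +++-+.-+-..    13 ++-+-.+..+-    20 +-.+.+-.+-+    27 .++-+-+.-+.
\end{verbatim}
\end{minipage}\end{center}
The configuration at time 27 is that at time 10 shifted by two sites, and the elapsed waiting times agree. During these 17 steps the three negative particles travel 27 sites in total, so $\tilde V=9/17$. However, $(\rho,\tr)=(5/11,3/11)$ belongs to $C$, where $\bU$ gives $\tilde V=1/2$.

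To state our results assume that $\rho,\tr>0$, and divide the triangle of densities into four parts (see Fig.~\ref{f:phase}):
\begin{align*}
R&:=\{\kappa\ge\rho,\ \tk\ge\tr\}\cup\{\kappa\le-\tr\}\cup\{\tk\le-\rho\},& D&:=\{\kappa<\rho,\ \tk<\tr\},\\
M_+&:=\{-\tr<\kappa<\rho,\ \tk\ge\tr\},& M_-&:=\{-\rho<\tk<\tr,\ \kappa\ge\rho\}.
\end{align*}
Besides $\bU$ we need the pairs
\begin{equation}\label{e:V}
\bW:=\frac1{2\tau+1}\Big(\frac1\rho,\frac1{\tr}\Big),\qquad
\bV_\theta:=\Big(\frac{2/\rho-2-g}{2\tau+g},\ \frac{2+g}{2\tau+g}\Big),\quad\text{where } g=g(\theta):=\frac{\kappa+\theta\tr}{\rho+\theta\tr}.
\end{equation}
Put $\theta_0:=\max\{0,\,-\kappa/\tr,\,2-\tk/\tr\}$ and
\[
\cF(\rho,\tr):=\begin{cases}
\{\bU\}&\text{in }R,\\
\{\bU\}\cup\{\bV_\theta:\ \theta_0\le\theta\le1\}&\text{in }M_+,\\
\{\bU,\bW\}&\text{in }D.
\end{cases}
\]
In $M_-$ this definition, and every statement below, is obtained from that for $M_+$ by interchanging the two kinds of particles.

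\begin{figure}[t]
\centering\setlength{\unitlength}{1pt}
\begin{picture}(200,205)(-10,-12)\footnotesize
\put(0,0){\vector(1,0){192}}\put(0,0){\vector(0,1){192}}
\put(0,180){\line(1,-1){180}}
\qbezier[28](60,0)(75,45)(90,90)\qbezier[28](0,60)(45,75)(90,90)
\thicklines
\qbezier(45,0)(58.5,54)(72,108)\qbezier(0,45)(54,58.5)(108,72)
\qbezier(60,0)(84,36)(108,72)\qbezier(0,60)(36,84)(72,108)
\put(20,20){$R$}\put(112,20){$R$}\put(20,112){$R$}
\put(57,43){$M_+$}\put(35,61){$M_-$}\put(69,69){$D$}
\put(190,-10){$\rho$}\put(-10,188){$\tr$}
\put(-7,-9){$0$}\put(177,-10){$1$}\put(-8,176){$1$}
\end{picture}
\caption{The regions $R$, $M_\pm$, $D$ for $\tau=2$. The dotted lines are $\kappa=0$ and $\tk=0$.}
\label{f:phase}
\end{figure}

\begin{theorem}\label{t:main}
Fix $\rho,\tr>0$ with $\rho+\tr\le1$, and consider all configurations with these densities.

(a) A number is the average velocity of the positive (negative) particles in one of these configurations if and only if it is the first (second) coordinate of a point of $\cF(\rho,\tr)$. The two velocities can be prescribed independently.

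(b) Both average velocities exist for each of these configurations if and only if $(\rho,\tr)\in R$.
\end{theorem}

Thus $R$ is exactly the region where the densities determine the velocities. The formulas of \cite{Bl} hold for all configurations in $A$ and in $(B\cup C)\cap R$, but not in the rest of $B\cup C$. In $M_+$ we have $\bV_\theta=\bU$ for $\theta=\max\{0,-\kappa/\tr\}$. If $2-\tk/\tr$ exceeds this value, a gap separates $\bU$ from the other points of $\cF$. For the pair $\bW$ both currents $\rho V$ and $\tr\tilde V$ equal $1/(2\tau+1)$. This is the capacity of a vacancy trapped between two streams, which cross it by one long interaction after another.

The second theorem shows which point of $\cF$ is chosen by random initial data. By the Bernoulli measure we mean the distribution with independent identically distributed sites and no elapsed waiting times.

\begin{theorem}\label{t:random}
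Let the initial configuration be distributed according to a shift-invariant ergodic measure with densities $\rho,\tr>0$. Then $(V,\tilde V)$ exists almost surely and is a nonrandom point of $\cF(\rho,\tr)$.

For the Bernoulli measure with $\rho,\tr,\rho_0>0$ this point is $\bU$ in $R$ and $\bW$ in $D$. In $M_+$ it is $\bV_\theta$ with $\theta=\max\{\theta_*,-\kappa/\tr\}$. Here $\theta_*=1$ if $\tk=\tr$, and otherwise
\begin{equation}\label{e:bern}
\theta_*=1-\frac{\tk-\tr}{1+\rho_0-(-1)^\tau\rho}\ \prod_{k=1}^{\tau-1}\frac{z_k+1}{z_k-1},
\end{equation}
where $z_1,\dots,z_{\tau-1}$ are the roots of $\rho z^{2\tau+1}+\rho_0z^{\tau+2}-z^{\tau+1}+\tr$ with $|z|>1$.
\end{theorem}

The analysis in \cite{Bl} rests on upper and lower estimates of the life-times of clusters. We use instead an exact recursion for the time and place of each interaction. It is of max-plus type, with a correction depending on parity. Its initial data are partial sums of the weights $w'$ from \cite[Section 3]{Bl}. Without the correction it is solved by running maxima, as in the well-known treatment of the one-way traffic rule 184 \cite{KS,BF,NT}. The correction is carried by chains of long interactions, whose motion is governed by Lindley's queueing recursion \cite{Li}. Formula \eqref{e:bern} then comes from the classical Wiener--Hopf method \cite{Fe}.

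Two features of the answer have analogues in other models. A plateau of the current is known to be produced by a fixed defect of the road \cite{JL,YKT}, whereas our road is homogeneous. Multivalued diagrams resolved by one additional parameter were found for certain one-species automata in \cite{ET,OT}.

In Section~\ref{s:model} we define the model and derive the recursion. Chains of long interactions are studied in Section~\ref{s:fronts}, and Section~\ref{s:limits} relates them to average velocities. Section~\ref{s:proofs} proves Theorem~\ref{t:random} and the restrictions on velocities in Theorem~\ref{t:main}. The configurations that complete the proof of Theorem~\ref{t:main} are constructed in Section~\ref{s:hyst}. Section~\ref{s:tracer} treats the remaining case of a vanishing density.

\section{The model}\label{s:model}

A positive particle at a site $p$ and a negative one at $q=p+1+e$, where $e\in\{0,1\}$, form a \emph{pair} if there is no particle between them. The particles of a pair carry a common \emph{state} $s\in\{1,\dots,\tau+e\}$, and all other particles have state 1. In one time step the following changes are made simultaneously.\footnote{These are the rules described in words, and used in the examples, in Sections 1 and 2 of \cite{Bl}.}
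\begin{itemize}
\item A pair with $s<\tau+e$ stays in place, and its state grows by one.
\item The particles of a pair with $s=\tau+e$ exchange their sites and get state 1.
\item A particle outside the pairs moves to the next site in its direction if that site is vacant. Otherwise it is \emph{blocked} and stays in place.
\end{itemize}
A configuration has densities $\rho,\tr$ if the frequencies of positive and negative particles converge to these numbers both in $[1,n]$ and in $[-n,0]$. The average velocity of a particle is the limit of the distance it travels in time $t$ divided by $t$.

We number positive particles from right to left, so that those initially at sites $\le0$ get the labels $i\ge0$. We number negative particles from left to right, so that those at sites $\ge1$ get the labels $j\ge0$. Let $p_i,q_j$ be the initial positions, and put
\[
\cE:=\{(i,j):\ p_i<q_j\},\qquad J(i):=\min\{j:\ (i,j)\in\cE\}.
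\]
Points of the plane are ordered coordinatewise. Only finitely many points of $\cE$ lie below a given one. By induction, the particles $i$ and $j$ form a pair exactly once for each $(i,j)\in\cE$: after the exchanges $(i-1,j)$ and $(i,j-1)$, if there are any, only vacancies separate them. We call $(i,j)$ an \emph{encounter} in \emph{column} $i$ and \emph{row} $j$.

Let this encounter begin at time $t$ at the sites $p$ and $q=p+1+e(i,j)$. A pair that has state $s$ at time 0 is considered to have begun at time $1-s$. Define
\[
a(i,j):=t-p-(\tau+1)i-(\tau-1)j,\qquad b(i,j):=t+q-1-(\tau-1)i-(\tau+1)j.
\]
We call $a(i,j)$ the \emph{level} of the encounter. Then
\begin{equation}\label{e:tp}
t=\tfrac12(a+b-e)+\tau(i+j),\qquad p=\tfrac12(b-a-e)+j-i.
\end{equation}
In particular, \emph{an encounter is long if and only if $a+b$ is odd}.

The reflection $k\mapsto1-k$ together with the change of all signs preserves the dynamics. It interchanges $i$ with $j$ and $a$ with $b$. So each statement below has a \emph{dual} one.

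Define $F,G:\Z\to\Z$ by $F(0)=G(0)=0$ and by the increments
\[
\begin{array}{c|ccc}
\text{content of the site }k&+&-&\cdot\\ \hline
F(k)-F(k-1)&\tau&-\tau&-1\\
G(k)-G(k-1)&\tau&-\tau&1
\end{array}
\]
Set $a_i:=F(p_i)+1-s$ and $b_j:=G(q_j-1)+1-s$, where $s$ is the initial state of the particle in question. Counting particles gives $F(p_i)=-p_i-(\tau+1)i-(\tau-1)J(i)$.

\begin{lemma}\label{l:rec}
For $(i,j)\in\cE$,
\begin{equation}\label{e:rec}
\begin{aligned}
a(i,j)&=\max\{a(i,j-1),\ a(i-1,j)+e(i-1,j)\},\\
b(i,j)&=\max\{b(i-1,j),\ b(i,j-1)+e(i,j-1)\}.
\end{aligned}
\end{equation}
A first term whose argument is outside $\cE$ is read as $a_i$, respectively $b_j$. A second term whose argument is outside $\cE$ is omitted.

Call $(i,j)$ \emph{tight} if $(i-1,j)\in\cE$ and $a(i,j)=a(i-1,j)+e(i-1,j)$. A tight encounter is short and satisfies $b(i,j)=b(i-1,j)$.
\end{lemma}

\begin{proof}
If $i$ and $j$ form a pair at time 0, the first formula reduces to the definition of $a_i$. Otherwise let $t_0$ be the time when the encounter $(i,j-1)$ ends, or $t_0=0$ if there is no such encounter. Let $u(t')$ be $t'$ minus the position of particle $i$ at time $t'$. An encounter takes $\tau+e$ steps and moves a particle by $1+e$ sites. Hence
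\[
u(t_0)=a(i,j-1)+(\tau+1)i+(\tau-1)j.
\]
Between $t_0$ and $t$ the function $u$ grows by one whenever particle $i$ is blocked, and is otherwise constant. Blocking during this period requires particle $i-1$ to lie between $i$ and $j$. So it does not occur if $(i-1,j)\notin\cE$.

Let $(i-1,j)\in\cE$. Suppose that this encounter ends at time $t_1$ and that particle $i-1$ stands at $p'$ during it. At time $t_1$ particle $j$ is at $p'$. Therefore $t\ge t_1$ and $p\le p'-1$, and so
\begin{equation}\label{e:u}
u(t)\ge t_1-p'+1=a(i-1,j)+e(i-1,j)+(\tau+1)i+(\tau-1)j.
\end{equation}
If particle $i$ is blocked at a time $t'\in[t_0,t)$, then $t'<t_1$, and particle $i-1$ makes no exchange between the times $t'$ and $t_1-1$. Its position at time $t'$ is thus at least $p'-(t_1-1-t')$, whence $u(t'+1)\le t_1-p'+1$. Consequently $u(t)=\max\{u(t_0),t_1-p'+1\}$. This is the first formula, and the second one is its dual.

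Equality in \eqref{e:u} forces $t=t_1$, $p=p'-1$ and $q=p'$. The encounter is then short, and substitution in the definition of $b$ gives $b(i,j)=b(i-1,j)$.
\end{proof}

The lemma shows that the time and place of an encounter depend only on the initial configuration in $[p_i,q_j]$. With $e$ replaced by zero, the solution of \eqref{e:rec} would be
\[
a^0(i,j):=\max\{a_k:\ k\le i,\ (k,j)\in\cE\},\qquad b^0(i,j):=\max\{b_l:\ J(i)\le l\le j\}.
\]
The functions $a,b$ are nondecreasing in both arguments, and $a\ge a^0$, $b\ge b^0$. Call $(i,j)$ a \emph{head} if it is the first encounter of its level in row $j$. Put $m_j:=\max\{a_i:\ J(i)=j\}$, with $\max\emptyset=-\infty$.

\begin{lemma}\label{l:basic}
The following holds, where terms with arguments outside $\cE$ are omitted in (a) and (d).

(a) $a(i,j)\le\max\{a_i,\,a(i-1,j)+1\}$, with equality if $(i-1,j)$ is long.

(b) A long encounter $(i,j)$ is a head, and $a(i,j)=a(i,j-1)$.

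(c) Let $(i,j)$ be a head with $a(i,j)>a_i$, and let $l$ be the first row with $a(i,l)=a(i,j)$. Then $(i,l)$ is tight, $(i-1,l)$ is long, and $a(i-1,\cdot)=a(i,j)-1$ on $[l,j]$.

(d) $a(i,j)\le\max\{a_i,\ a(i-1,j-1)+1,\ m_j+1\}$.
\end{lemma}

\begin{proof}
To get (a), iterate \eqref{e:rec} along column $i$ and use monotonicity. Claim (b) holds because a long encounter is not tight. In (c) we have $a(i,l)>a(i,l-1)$, so $(i,l)$ is tight. The rest follows from $a(i-1,l)\le a(i-1,j)<a(i,l)$.

For (d) put $u:=\max\{a(i-1,j-1),m_j\}$. Then $a_k\le a(k,l-1)\le u$ whenever $k<i$ and $J(k)\le l\le j$. Let $(i',j)$, $i'\le i$, be the head of level $a(i,j)$. If this level equals $a_{i'}$, it is at most $\max\{a_i,u\}$. Otherwise (c) and (b) give $a(i,j)-1=a(i'-1,l)=a(i'-1,l-1)\le u$.
\end{proof}

\section{Dynamics of fronts and their seeds}\label{s:fronts}

A long encounter $(i,j)$ is called a \emph{front} if $a_k-k\le a(i,j)-i$ for all $k>i$. A front \emph{survives} if $a(i,j+1)=a(i,j)$.

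\begin{lemma}\label{l:front}
A front $(i,j)$ survives if $m_{j+1}<a(i,j)$, and also if $b_{j+1}\le b(i,j)+1$.

Suppose that it survives. Put $b':=\max\{b(i,j)+1,b_{j+1}\}$, and let $\varepsilon\in\{0,1\}$ be the parity of $b'-b(i,j)$. Then $(i+\varepsilon,j+1)$ is a front, at which $a=a(i,j)+\varepsilon$ and $b=b'$.
\end{lemma}

\begin{proof}
The first condition is sufficient by Lemma~\ref{l:basic}(d), since $(i,j)$ is a head. The dual of Lemma~\ref{l:basic}(a) gives $b(i,j+1)=b'$. Under the second condition $(i,j+1)$ is therefore tight in the dual sense, and so $a(i,j+1)=a(i,j)$.

If $\varepsilon=0$, the last claim is now clear. If $\varepsilon=1$, then $(i,j+1)$ is short. By Lemma~\ref{l:basic}(a) we have $a(i+1,j)=a(i,j)+1$. Thus $(i+1,j)$ is tight, so it is short and $b(i+1,j)=b(i,j)$. Now \eqref{e:rec} gives $a(i+1,j+1)=a(i,j)+1$ and $b(i+1,j+1)=b'$. The sum of these values is odd, and the level minus the column has not changed.
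\end{proof}

Starting from a front $(i,j)$, define
\begin{equation}\label{e:lindley}
\hat b_j:=b(i,j),\qquad \hat b_{l+1}:=\max\{\hat b_l+1,\ b_{l+1}\}.
\end{equation}
Let $\nu(l)$ be the number of odd increments of $\hat b$ between $j$ and $l$. As long as survival continues, Lemma~\ref{l:front} produces fronts $(i+\nu(l),l)$ with $a=a(i,j)+\nu(l)$ and $b=\hat b_l$. We call them the \emph{successors} of $(i,j)$. A front is \emph{immortal} if it has successors in all later rows.

Column $i$ is \emph{quiet up to row $j$} if $a(i,j)=a_i$ and all its encounters in rows $\le j$ are short. A \emph{seed} is a long encounter $(i,j)$ of level $a_i$ such that all earlier encounters in column $i$ are short. The next lemma traces every deviation of $a$ from $a^0$ back to a seed.

\begin{lemma}\label{l:seed}
Let $a(i,j)>a^0(i,j)$, let $(i',j)$ be the head of level $a(i,j)$, and put $c:=a(i,j)-i'$.

(a) There are $i_0<i'$ and long encounters $(k,l_k)$ of levels $c+k$, $i_0\le k<i'$, such that $l_{i_0}<\dots<l_{i'-1}\le j$ and $(i_0,l_{i_0})$ is a seed.

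(b) Suppose also that $a_k-k\le c$ for all $k>i'$. Then this seed is a front, and the other encounters $(k,l_k)$ are among its successors. Moreover, there is a front $\le(i,j)$ at which $a\ge a(i,j)-1$ and $b\ge b(i,j)-1$.
\end{lemma}

\begin{proof}
(a) Lemma~\ref{l:basic}(c) applied to $(i',j)$ gives a long encounter $(i'-1,l_{i'-1})$, which is again a head. Repeat this step until an encounter $(i_0,l_{i_0})$ of level $a_{i_0}$ is reached. After the first step the rows strictly decrease, because long encounters are not tight. By construction, $l_k$ is the first row where column $k+1$ reaches the level $c+k+1$. Hence $(k,l_k)$ is the first long encounter of level $c+k$ in column $k$. In particular $(i_0,l_{i_0})$ is a seed.

(b) Now $a_k-k\le c$ for all $k\ge i_0$. So every long encounter of level $c+k$ in a column $k\ge i_0$ is a front. Let $i_0\le k<i'-1$. The level in column $k$ is constant on $[l_k,l_{k+1}]$, so the successors of $(k,l_k)$ continue at least until they leave column $k$ or reach row $l_{k+1}$. They cannot leave the column before that row, since $(k+1,l_{k+1})$ is the first long encounter of its level in column $k+1$. They cannot include $(k,l_{k+1})$, since then $(k+1,l_{k+1})$ would be tight. Hence they include $(k+1,l_{k+1})$.

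The encounters $(k,j)$ with $i'<k\le i$ are tight, so $b(i',j)=b(i,j)$. Put $l:=l_{i'-1}$, and let $r$ be the first row in $[l,j]$ with $b(i',r)=b(i,j)$. On $[l,j]$ the levels in columns $i'-1$ and $i'$ are $a(i,j)-1$ and $a(i,j)$. If $b(i'-1,r)=b(i',r)$, then one of $(i'-1,r)$ and $(i',r)$ is long. This covers the case $r=l$, because $(i',l)$ is tight. Otherwise $r>l$, and \eqref{e:rec} shows that $(i',r-1)$ is long with $b=b(i,j)-1$. In each case we have found the required front.
\end{proof}

A seed could appear a long time after the start. The following lemma restricts this possibility and is responsible for the gaps in the Fundamental diagram.

\begin{lemma}\label{l:quiet}
Let column $k$ be quiet up to row $j$.

(a) $b(k,l)=b^0(k,l)$ for $J(k)\le l\le j$.

(b) Let $(i,j)$ be a seed with $i>k$. Let $l_0\in[J(k),j-1]$ satisfy $b_{l_0}\ge b_r$ for all $J(i)\le r<J(k)$. Then $b_{j-1}\ge b_{l_0}+2(j-1-l_0)$.
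\end{lemma}

\begin{proof}
(a) All the values $b(k,l)$ have the parity of $a_k$, and the first of them is $b_{J(k)}$. If $b(k,l)>b(k,l-1)$, the increment is at least 2. Then $b(k,l)=b_l$ by the dual of Lemma~\ref{l:basic}(a).

(b) Applying (a) to the columns $k$ and $i$, we get $b(k,l)=b(i,l)$ for $l_0\le l\le j-1$. Suppose that $b(k,l)=b(k,l+1)$ for some $l\in[l_0,j-2]$. By monotonicity $b$ is constant on $[k,i]\times\{l,l+1\}$. By \eqref{e:rec} all encounters in $[k,i]\times\{l\}$ are then short. So both $a$ and $b$ have the parity of $a_k$ on the two sides $[k,i]\times\{l\}$ and $\{k\}\times[l,j]$ of the rectangle $[k,i]\times[l,j]$. By \eqref{e:rec} and induction this holds in the whole rectangle, which is impossible since $(i,j)$ is long. Hence $b^0(k,\cdot)$ grows by at least 2 at each step from $l_0$ to $j-1$, and the claim follows.
\end{proof}

\section{Scaling limits and calculation of average velocities}\label{s:limits}

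In this section and the next two we assume that $\rho,\tr>0$. Set
\[
\alpha:=\kappa/\rho,\qquad \beta:=\tk/\tr,\qquad \gamma:=-\kappa/\tr,\qquad\gamma^+:=\max\{\gamma,0\}.
\]
For a configuration with these densities, $F(k)=-\kappa k+o(|k|)$ and $G(k)=\tk k+o(|k|)$. Hence
\begin{equation}\label{e:asym}
a_i=\alpha i+o(|i|),\quad b_j=\beta j+o(|j|),\quad J(i)=-\tfrac{\tr}{\rho}\,i+o(|i|),\quad m_j\le\gamma j+o(|j|).
\end{equation}

We first show that all fronts move in the same way. If $\beta>1$, put $b^*_j:=\max_{l\le j}(b_l+j-l)$. Define $N$ by setting $N(0)=0$ and letting $N(j)-N(j-1)\in\{0,1\}$ be the parity of $b^*_j-b^*_{j-1}$. If $\beta\le1$, put $N(j):=j$.

\begin{lemma}\label{l:N}
Uniformly in $j\le l$ and in the front $(i,j)$,
\[
\nu(l)=N(l)-N(j)+o(|j|+|l|),\qquad N(l)-N(j)\ge\min\{1,2-\beta\}(l-j)-o(|j|+|l|).
\]
\end{lemma}

\begin{proof}
Let $\beta>1$. The sequence $b^*$ satisfies the recursion in \eqref{e:lindley}, and $b(i,j)\le b^*_j$ by the dual of Lemma~\ref{l:basic}(a). Thus $b_l\le\hat b_l\le b^*_l$, and $\hat b$ coincides with $b^*$ from the first row $l\ge j$ where $b_l=b_l^*$. Since $b_l-l=(\beta-1)l+o(|l|)$, this row is $j+o(|j|)$. The second claim follows from $b^*_l=\beta l+o(|l|)$, because odd increments of $b^*$ are at least 1 and even ones are at least 2.

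Let $\beta\le1$. Since $\hat b_j\ge b_j$, the number of increments of $\hat b$ that differ from 1 is at most $\max_{j\le r\le l}(b_r-r)-(b_j-j)=o(|j|+|l|)$.
\end{proof}

As $n\to\infty$, the sets $\cE/n$ converge to the half-plane $\Pi:=\{(\xi,\eta):\tr\xi+\rho\eta\ge0\}$. Its boundary consists of the points $O_s:=(-\rho s,\tr s)$. The rescaled function $a^0$ converges to
\[
\ma^0(\xi,\eta):=\max\{\alpha\xi,\gamma\eta\}.
\]
This function is linear on $\Pi$: it equals $\alpha\xi$ if $\kappa\ge0$ and $\gamma\eta$ if $\kappa\le0$. The dual function $\mb^0$ equals $\beta\eta$ if $\tk\ge0$.

Let $|i|,|j|,r=O(n)$ and $r\ge0$. By Lemma~\ref{l:basic}(a,d), \eqref{e:asym} and $a\ge a^0$, the differences $a(i+r,j)-a(i,j)$ and $a(i,j+r)-a(i,j)$ are at most $\mathrm{const}\cdot r+o(n)$. Also $a=a^0$ at the first encounter of each row. By the Arzel\`a--Ascoli argument, every sequence $n\to\infty$ has a subsequence along which
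\[
\frac{a(i,j)}n\to\ma(Q),\quad \frac{b(i,j)}n\to\mb(Q),\quad \frac{N(j)}n\to\mN(\eta)\qquad\text{whenever }\frac{(i,j)}n\to Q=(\xi,\eta).
\]
The limit functions are Lipschitz and nondecreasing. They satisfy $\ma\ge\ma^0$ and $\mb\ge\mb^0$, with equality on $\partial\Pi$, where $\ma(O_s)=-\kappa s$ and $\mb(O_s)=\tk s$. We call $(\ma,\mb,\mN)$ a \emph{scaling limit}. When a scaling limit is fixed, $n$ runs along its subsequence.

By \eqref{e:tp} the rescaled times and places of encounters converge to
\[
\mt:=\tfrac12(\ma+\mb)+\tau(\xi+\eta),\qquad \mx:=\tfrac12(\mb-\ma)+\eta-\xi.
\]
At $O_s$ we have $\mt=0$ and $\mx=s$. Let $\Lambda_+:=\{(0,\eta):\eta>0\}$ and $\Lambda_-:=\{(\xi,0):\xi>0\}$.

\begin{lemma}\label{l:vel}
A positive particle has average velocity $V$ if and only if $\mx=V\mt$ on $\Lambda_+$ for every scaling limit. A negative particle has average velocity $\tilde V$ if and only if $\mx=-\tilde V\mt$ on $\Lambda_-$ for every scaling limit. In particular, the choice of the particle does not matter.
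\end{lemma}

\begin{proof}
For fixed $i$ the time of the encounter $(i,j)$ grows at least linearly in $j$. Consecutive times differ by $o(j)$ by the estimates above. So it is enough to observe the particle at its encounters, and the claim follows by compactness.
\end{proof}

For $\theta\in[0,1]$ let
\[
L_\theta(\xi,\eta):=g\xi+\theta(1-g)\eta,\qquad g=g(\theta).
\]
This is the linear function with $L_\theta(O_s)=-\kappa s$ and $L_\theta(\theta,1)=\theta$. Let $\tilde L_1$ be the dual of $L_1$. If $\gamma\le1$, then $L_{\gamma^+}=\ma^0$. The ratios $\mx/\mt$ on $\Lambda_+$ and $-\mx/\mt$ on $\Lambda_-$ take the following values:
\begin{equation}\label{e:table}
\begin{array}{c|ccc}
(\ma,\mb)&(\ma^0,\mb^0)&(L_\theta,\beta\eta)&(L_1,\tilde L_1)\\ \hline
\text{ratios}&\bU&\bV_\theta&\bW
\end{array}
\end{equation}
Indeed, let $\mb=\beta\eta$ and let $\ma$ be linear with $\ma(1,0)=g$. At the point $(1,0)\in\Lambda_-$ we have $\mt=\tau+g/2$ and $\mx=-1-g/2$. At $(1,0)+O_{1/\rho}\in\Lambda_+$ the value of $\mt$ is the same and $\mx$ is larger by $1/\rho$. This gives $\bV_\theta$. With $g=\max\{\alpha,0\}$ it gives $\bU$ for $\tk\ge0$, and the case $\tk<0$ is dual. In the last column $\mt(1,1)=2\tau+1$ and $\mx(1,1)=0$, and we evaluate at $O_1+\rho(1,1)\in\Lambda_+$ and at the dual point.

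\begin{lemma}\label{l:upper}
If $\kappa\ge\rho$ or $\kappa\le-\tr$, then $\ma=\ma^0$. Otherwise $\ma(Q+(h,h))\le\ma(Q)+h$ for all $Q\in\Pi$ and $h\ge0$, and in particular $\ma\le L_1$.
\end{lemma}

\begin{proof}
Iterating Lemma~\ref{l:basic}(d) and passing to the limit, we get
\[
\ma(Q+(h,h))\le\max\Big\{\ma(Q)+h,\ \max_{0\le u\le h}\big(\ma^0(Q+(u,u))+h-u\big)\Big\}.
\]
The slope of $\ma^0$ in the direction $(1,1)$ is $\max\{\alpha,\gamma\}$. If it is at least 1, take $Q\in\partial\Pi$ to obtain $\ma\le\ma^0$. If it is less than 1, the right-hand side equals $\ma(Q)+h$.
\end{proof}

By the dual statement, $\mb=\mb^0=\beta\eta$ in $M_+$. We now study the open set $\Omega:=\{\ma>\ma^0\}$. Call a configuration \emph{supercritical} if $\kappa<\rho$ and, for some $\vartheta>\gamma^+$,
\begin{equation}\label{e:super}
N(l)-N(j)\ge\vartheta(l-j)-o(|j|+|l|)\qquad(j\le l).
\end{equation}
In this case $\mN$ is an increasing homeomorphism of the line, and
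\[
\Phi_h(\xi,\eta):=\big(\xi+h,\ \mN^{-1}(\mN(\eta)+h)\big)
\]
is an order-preserving flow in the plane. We call $P\in\Pi$ a \emph{source} if
\[
\ma(\Phi_hP)=\ma(P)+h\quad\text{and}\quad\mb(\Phi_hP)\ge\mb(P)+h\qquad\text{for all }h\ge0.
\]
The set of sources is closed. Every limit point of rescaled immortal fronts is a source. This follows from Lemmas~\ref{l:front} and \ref{l:N}, since $\hat b$ grows by at least one per row and $N$ by at most one.

\begin{lemma}\label{l:omega}
Let $\kappa<\rho$, $Q=(\xi,\eta)\in\Omega$ and $(i,j)/n\to Q$. Let $P=(\xi_0,\eta_0)\le Q$ be a limit point of the rescaled seeds given by Lemma~\ref{l:seed}.

(a) $\ma(P)=\ma^0(P)$ and $\ma(Q)\le\ma(P)+\mN(\eta)-\mN(\eta_0)$. If $\kappa<0$, then $P\in\partial\Pi$.

(b) In the supercritical case these seeds are immortal fronts for large $n$. The point $P$ is a source, and $\Phi_hP\le Q$ for $h=\ma(Q)-\ma(P)$.

(c) In the supercritical case $\ma(\Phi_hQ)\ge\ma(Q)+h$ and $\mb(\Phi_hQ)\ge\mb(Q)+h$ for $h\ge0$. By continuity this extends to all $Q\in\overline\Omega$.
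\end{lemma}

\begin{proof}
(a) For some $\delta>0$ and all large $n$,
\[
i'-i_0=a(i,j)-a_{i_0}\ge a(i,j)-a^0(i,j)\ge\delta n.
\]
Since $\alpha<1$, \eqref{e:asym} gives $a_k-k\le a_{i_0}-i_0=c$ for all $k>i'$. So Lemma~\ref{l:seed}(b) applies, and the seed has a successor of level $a(i,j)-1$ below $(i,j)$. Lemma~\ref{l:N} yields the inequality. The level of the seed is $a_{i_0}$, so $\alpha\xi_0=\ma(P)\ge\ma^0(P)\ge\alpha\xi_0$. For $\kappa<0$ this means $\alpha\xi_0=\gamma\eta_0$, that is, $P\in\partial\Pi$.

(b) We claim that, for large $n$, any front below $(i,j)$ of level at least $a(i,j)-1$ is immortal. We check the first condition of Lemma~\ref{l:front} row by row. In the rows $l<j$ that it visits, $m_{l+1}\le a^0(i,j)<a(i,j)-1$. In a row $l\ge j$ the level of its successor is at least
\[
\gamma j+\delta n+\vartheta(l-j)-o(n+|l|),
\]
which exceeds $m_{l+1}$ because $\vartheta>\gamma$. This proves the claim. Applying it to the successor found in (a), we get (b).

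(c) Apply the same claim to the last front in Lemma~\ref{l:seed}(b). We obtain a source $Q'\le Q$ with $\ma(Q')=\ma(Q)$ and $\mb(Q')=\mb(Q)$. It remains to use $\Phi_hQ'\le\Phi_hQ$.
\end{proof}

\begin{corollary}\label{c:D}
Let $(\rho,\tr)\in D$. Then $\Phi_hQ=Q+(h,h)$, both inequalities in Lemma~\ref{l:omega}(c) and the inequality in the definition of a source are equalities, and $\Omega=\{\mb>\mb^0\}$.
\end{corollary}

\begin{proof}
Since $\kappa+\tk\ge0$, we have $-\tr<\kappa<\rho$ and $-\rho<\tk<\tr$. Hence the configuration and its dual are supercritical with $N(j)=j$. The equalities follow from Lemma~\ref{l:upper} and its dual. If $Q\in\Omega$, then $Q':=Q-(h,h)\in\Omega$ for small $h>0$. So $\mb(Q)=\mb(Q')+h\ge\mb^0(Q')+h>\mb^0(Q)$. The opposite inclusion is dual.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and \ref{t:random}}\label{s:proofs}

The main step is the following alternative. Put $\Sigma_+:=\Pi\cap\{\xi<0\}$ and $\Sigma_-:=\Pi\cap\{\eta<0\}$. Let $(\Lambda,\Sigma)$ stand for either of the pairs $(\Lambda_\pm,\Sigma_\pm)$. Every point of $\Pi$ below a point of $\Sigma$ lies in $\Sigma$. In the supercritical case the forward $\Phi$-orbit of every point of $\Sigma$ meets $\Lambda$.

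\begin{lemma}\label{l:alt}
Suppose that $\kappa<\rho$, that $\vartheta:=\min\{1,2-\beta\}>\gamma^+$, and that either $\tk>0$ or $\kappa=\tk=0$. Then for each scaling limit at least one of the following holds:

(i) $\ma-\ma^0$ and $\mb-\mb^0$ are constant on some nondegenerate segment of $\Lambda$;

(ii) there is a source in $\Sigma\cap\partial\Pi$.
\end{lemma}

\begin{proof}
The densities lie in $M_+\cup D$, we have $0\le\beta<2$, and the configuration is supercritical by Lemma~\ref{l:N}. Outside $\Omega$ we have $\mb=\mb^0$, by Lemma~\ref{l:upper} in $M_+$ and by Corollary~\ref{c:D} in $D$. So if $\Omega\cap\Sigma=\emptyset$, then (i) holds by continuity.

Otherwise Lemma~\ref{l:omega} gives a source $P=(\xi_0,\eta_0)\in\Sigma$ which is, along a subsequence, a limit of rescaled seeds $(i_0,j_0)$. If $\kappa<0$, then $P\in\partial\Pi$ and (ii) holds. Two cases remain.

\smallskip
\emph{Case $\kappa>0$.} Here $0<\alpha<1$ and $\beta>0$. We may assume that $P\notin\partial\Pi$. Let $P^*=(\xi^*,\eta_0)\in\partial\Pi$, and fix $\xi\in(\xi^*,\xi_0)$. Let $k'$ maximize $a_r-r$ over $r\ge\xi n$, and let $k$ be the least index maximizing $a_r$ over $r\le k'$. By \eqref{e:asym}, $k=\xi n+o(n)$. By construction,
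\begin{equation}\label{e:special}
a_r<a_k\quad(r<k),\qquad a_r\le a_k+r-k\quad(r>k).
\end{equation}
The difference $j_0-J(k)$ is of order $n$. As $\beta>0$, the middle row $l_0$ of $[J(k),j_0]$ satisfies the hypothesis of Lemma~\ref{l:quiet}(b) for the seed $(i_0,j_0)$. The conclusion of that lemma is incompatible with $\beta<2$. Hence column $k$ is not quiet up to row $j_0$.

So either column $k$ has a long encounter in a row $\le j_0$, or $a(k,j_0)>a_k=a^0(k,j_0)$ and Lemma~\ref{l:seed}(a) applies. In both cases there is a long encounter $\le(k,j_0)$ of level at least $a_k$. It is a front by \eqref{e:special}. It is immortal, because the values $m_l$ for all later rows involve only particles $r<k$ and are therefore less than $a_k$. Thus there is a source below $(\xi,\eta_0)$. As $\xi\downarrow\xi^*$ these sources converge to $P^*\in\Sigma$, which proves (ii).

\smallskip
\emph{Case $\kappa=0$.} Now $\ma^0=0$. So $\overline\Omega$ contains all sources, and it contains all points above any of its points. Suppose that (ii) fails.

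The part of $\Pi$ below a given point is compact. Hence $\overline\Omega$ has a minimal point $P_0\in\Sigma$. For the same reason, when $Q$ tends to a minimal point of $\overline\Omega$, all points of $\overline\Omega$ below $Q$ tend to it as well. By Lemma~\ref{l:omega}(b), each minimal point is therefore a source, and each of its neighborhoods contains a rescaled seed for all large $n$. In particular $P_0\notin\partial\Pi$.

We claim that $P_0$ is isolated among the minimal points. If not, take three distinct minimal points very close to $P_0$. They are pairwise incomparable. So for large $n$ there are seeds $(i_r,j_r)$, $r=1,2,3$, with
\[
i_1>i_2>i_3,\qquad J_1<J_2<J_3<j_1<j_2<j_3,\qquad\text{where }J_r:=J(i_r),
\]
and all the gaps in these inequalities are of order $n$. Put $\omega:=\max\{b_r:J_2\le r<J_3\}$. Column $i_3$ is quiet up to row $j_2$. Since $\beta<2$, Lemma~\ref{l:quiet}(b) for the seed $(i_2,j_2)$ shows that
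\begin{equation}\label{e:omega}
b_l<\omega\qquad(J_3\le l\le j_1).
\end{equation}
If $\beta>0$, this contradicts \eqref{e:asym}.

Let $\beta=0$. By \eqref{e:omega} and Lemma~\ref{l:quiet}(a), $b(i_2,l)=\omega$ for $J_3-1\le l\le j_1$. Consider a long encounter $(i,l)$ with $i>i_2$ and $J_3\le l\le j_1$. By the dual of Lemma~\ref{l:basic}(b),
\[
b(i,l)>b(i,l-1)\ge\omega>b_l.
\]
Let $i'$ be the first column with $b(i',l)=b(i,l)$. Then $i'>i_2$. By the dual of Lemma~\ref{l:basic}(c), the encounter $(i',l-1)$ is long and has $b=b(i,l)-1$. Iterating from $(i_1,j_1)$, we get $b(i_1,j_1)\ge\omega+j_1-J_3$. On the other hand, $\omega=o(n)$, and by Lemma~\ref{l:quiet}(a) and the dual of Lemma~\ref{l:basic}(a),
\[
b(i_1,j_1)\le\max\{b_{j_1},\,b^0(i_1,j_1-1)+1\}=o(n).
\]
This contradiction proves the claim.

Every point of $\overline\Omega$ close to $P_0$ lies above a minimal point close to $P_0$, hence above $P_0$. So near $P_0$ the set $\overline\Omega$ coincides with the quadrant $\{Q\ge P_0\}$. Let $I$ be a short initial segment of the side of this quadrant parallel to $\Lambda$. Then $I\subset\overline\Omega\setminus\Omega$, so $\ma=0$ and $\mb=\mb^0$ on $I$. For a suitable $h>0$ the set $\Phi_hI$ is a segment of $\Lambda$.

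On this segment $\ma\ge h$ by Lemma~\ref{l:omega}(c). Suppose that $\ma(\Phi_hQ)=h'>h$ for some $Q\in I$. Lemma~\ref{l:omega}(a,b) gives a source $P'$ with $\ma(P')=0$ and $\Phi_{h'}P'\le\Phi_hQ$. Then $\ma(Q)\ge\ma(\Phi_{h'-h}P')>0$, a contradiction. Hence $\ma=h$ on $\Phi_hI$. The function $\mb-\mb^0$ is constant there too: in $M_+$ it vanishes, and in $D$ we use Corollary~\ref{c:D}. This proves (i).
\end{proof}

\begin{lemma}\label{l:nec}
In $R$ both velocities exist and $(V,\tilde V)=\bU$. In every region, a velocity that exists equals the corresponding coordinate of a point of $\cF$.
\end{lemma}

\begin{proof}
In $R$, Lemma~\ref{l:upper} and its dual give $(\ma,\mb)=(\ma^0,\mb^0)$ for all scaling limits. Apply Lemma~\ref{l:vel} and \eqref{e:table}.

In the other regions fix a scaling limit. By Lemma~\ref{l:vel}, a velocity that exists can be computed from the values of $\mx$ and $\mt$ at any one point of $\Lambda$, or from their increments on any segment of $\Lambda$.

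Suppose that the densities lie in $M_+$ and $2-\beta\le\gamma^+$, so that $\theta_0=\gamma^+$. Then $L_{\theta_0}\le\ma\le L_1$. At a given point of $\Lambda$ we therefore have $\ma=L_\theta$ for some $\theta\in[\theta_0,1]$, and \eqref{e:table} applies.

In the rest of $M_+$ Lemma~\ref{l:alt} applies with $\vartheta=\theta_0$. In $D$ we may assume by duality that $\tk\ge\kappa$. Since $\kappa+\tk\ge0$, the lemma applies again, with $\vartheta=1$. Alternative (i) gives a coordinate of $\bU$. Under (ii), let $Q$ be the point where the orbit of the source $O_s$ meets $\Lambda$. Then $Q-O_s$ is a multiple of $(\theta,1)$, where $\theta\in[\vartheta,1]$ is a mean slope of $\mN$. Hence $\ma(Q)=L_\theta(Q)$. In $M_+$ we obtain a coordinate of $\bV_\theta$. In $D$ we have $\theta=1$, and $\mb(Q)=\tilde L_1(Q)$ by Corollary~\ref{c:D}, so we obtain a coordinate of $\bW$.
\end{proof}

The remaining claims of Theorem~\ref{t:main} require examples, which are given in Section~\ref{s:hyst}. We turn to Theorem~\ref{t:random}.

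\begin{lemma}\label{l:select}
Let $(\rho,\tr)\in M_+\cup D$, and let $N(j)/j\to\theta$ as $|j|\to\infty$.

(a) If $\theta\le\gamma^+$, or if there are no immortal fronts, then $(V,\tilde V)=\bU$.

(b) Let $\theta>\gamma^+$. Suppose that for each $s$ there are immortal fronts $(i_n,j_n)$, $n\ge1$, with $(i_n,j_n)/n\to O_s$. Then $(V,\tilde V)=\bV_\theta$ with $\theta\ge\theta_0$ in $M_+$, and $(V,\tilde V)=\bW$ in $D$.
\end{lemma}

\begin{proof}
In every scaling limit $\mN(\eta)=\theta\eta$. If $\theta\le\gamma^+$, then for $Q\in\Omega$ Lemma~\ref{l:omega}(a) would give $\ma(Q)\le\ma^0(P)+\gamma^+(\eta-\eta_0)\le\ma^0(Q)$. So $\Omega=\emptyset$. If $\theta>\gamma^+$ and there are no immortal fronts, then $\Omega=\emptyset$ by Lemma~\ref{l:omega}(b). In both cases $(\ma,\mb)=(\ma^0,\mb^0)$.

In (b) all points of $\partial\Pi$ are sources. Hence $\ma=L_\theta$, while $\mb=\beta\eta$ in $M_+$ and $\mb=\tilde L_1$ in $D$. The bound $\theta\ge\theta_0$ in $M_+$ follows from Lemma~\ref{l:N}. It remains to use Lemma~\ref{l:vel} and \eqref{e:table}.
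\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:random}]
By Lemma~\ref{l:nec} and duality we may assume that the densities lie in $M_+\cup D$. The increment $N(j)-N(j-1)$ is a function of the configuration as seen from particle $j$. By the ergodic theorem, $N(j)/j$ converges almost surely to a constant $\theta$.

The existence of an immortal front is a shift-invariant event, so it has probability 0 or 1. In the second case there is a constant $d$ such that, with positive probability, there is an immortal front $(i,j)$ with $p_i=0$ and $q_j\le d$. By the ergodic theorem, almost surely the sites $k$ at which the shifted event occurs have gaps $o(|k|)$. So one of the two parts of Lemma~\ref{l:select} applies almost surely. This proves the first claim.

\smallskip
\emph{Immortal fronts for the Bernoulli measure.} Let $\theta>\gamma^+$. We show that immortal fronts have positive probability. Take a typical configuration and insert the word ${+}^K{\cdot}\,{-}^K$ between its sites 0 and 1. Let $\lambda$ be the level of the long encounter in the middle of this word. We keep the original labels and the original values $a_i,b_j$ for the old particles.

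An old positive particle $k\ge0$ is now $K+k$ columns behind this encounter and has initial level $\lambda-\tau K+a_k$. Since $\sup_{k\ge0}(a_k-k)<\infty$, the encounter is a front for large $K$. An old positive particle $k<0$ has initial level $\lambda-\tau K-1+a_k$.

In the original normalization of $b_j$, the sequence \eqref{e:lindley} arrives at the old row 0 with $\hat b_0\ge\max\{b_0,(\tau+1)K\}$. If $\beta>1$, this exceeds $b^*_0$ for large $K$, and the increments of $\hat b$ equal 1 until the step at which it merges with $b^*$. If $\beta\le1$, the last estimate in the proof of Lemma~\ref{l:N} applies. In both cases $\hat b$ has at least $\theta l-o(l)$ odd increments up to the old row $l$, with an error term independent of large $K$. Thus the level of the successor in row $l$ is at least $\lambda+\theta l-o(l)$. To survive, it only has to exceed $\lambda-\tau K+\gamma l+o(l)$. For large $K$ this holds in all rows, so the front is immortal.

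Some fixed $K$ therefore works with positive probability. Up to a shift, the modified configuration has the Bernoulli distribution conditioned on a cylinder of positive probability. So immortal fronts have positive probability, and Lemma~\ref{l:select}(b) applies. For $\theta\le\gamma^+$ we get $\bU=\bV_{\gamma^+}$ by Lemma~\ref{l:select}(a).

\smallskip
\emph{The value of $\theta$.} If $\beta\le1$, then $\theta=1$. Let $\beta>1$, and condition on a negative particle at the site 1. The variables $\zeta_j:=b_j-b_{j-1}-1$ are then independent, with
\[
\E z^{\zeta}=\tr z^{-\tau-1}/f(z),\qquad f(z):=1-\rho_0z-\rho z^\tau.
\]
The sequences $Y_j:=b^*_j-b_j$ and $Z_j:=b^*_j-b^*_{j-1}-1$ are stationary and nonnegative. We have $\E Z=\beta-1$, and $1-\theta$ is the probability that $Z$ is odd. Moreover $Z_j-Y_j=\zeta_j-Y_{j-1}$, $Z_jY_j=0$, and $\zeta_j$ is independent of $Y_{j-1}$. Hence $\E z^Z+\E z^{-Y}-1=\E z^\zeta\,\E z^{-Y}$ for $|z|=1$, that is,
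\[
f(z)\big(1-\E z^Z\big)=\big(f(z)-\tr z^{-\tau-1}\big)\,\E z^{-Y}.
\]
The left-hand side is analytic inside the unit circle. The right-hand side is analytic outside it and is $O(|z|^\tau)$. Both are continuous up to the circle. By the theorems of Morera and Liouville they define a polynomial $w$ of degree at most $\tau$. It vanishes at 1 and at all zeros of
\[
\chi(z):=\rho z^{2\tau+1}+\rho_0z^{\tau+2}-z^{\tau+1}+\tr
\]
with $|z|>1$, counted with multiplicity.

The function $\rho r^\tau+\rho_0r+\tr r^{-\tau-1}$ equals 1 at $r=1$ and has derivative $\tk-\tr>0$ there. So it is less than 1 for $r$ slightly less than 1, and by Rouch\'e's theorem $\chi$ has $\tau+1$ zeros in the open unit disc. Since $\rho_0>0$, its only zero on the circle is the simple zero 1. Hence it has $\tau-1$ zeros outside. Using $w'(1)=-\tr\,\E Z=-(\tk-\tr)$, we get
\[
w(z)=(\tk-\tr)(1-z)\prod_{k=1}^{\tau-1}\frac{z_k-z}{z_k-1}.
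\]
Finally $1-\theta=w(-1)/(2f(-1))$, which is \eqref{e:bern}.
\end{proof}

Two adjacent negative particles give $Z=0$, so $\theta_*\ge\tr$. Thus in the part of $C$ where $\kappa>-\tr^2$ the pair of velocities differs from $\bU$ for almost all Bernoulli configurations.

\section{Hysteresis region}\label{s:hyst}

We now show that all the values allowed by Lemma~\ref{l:nec} occur. In a configuration specified by a word, all states are equal to 1.

\begin{lemma}\label{l:examples}
Every point of $\cF(\rho,\tr)$ is the pair of velocities of a configuration with densities $\rho,\tr$.
\end{lemma}

\begin{proof}
\emph{The pair $\bU$.} It suffices to make $a^0+b^0$ even on $\cE$. Then $a=a^0$ and $b=b^0$ by \eqref{e:rec} and induction. Note that $F\equiv G\pmod2$.

Let $\kappa,\tk\ge0$. If $\tau$ is even, concatenate the words $+$, $-$ and ${\cdot}{\cdot}$ with suitable frequencies. If $\tau$ is odd, then $F(k)\equiv k\pmod 2$, and we put positive particles at even sites and negative ones at odd sites. This is possible because $|\rho-\tr|\le\rho_0$ implies $\rho,\tr\le1/2$. In both cases all $a_i$ and $b_j$ have the same parity.

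Let $\kappa<0$; the case $\tk<0$ is dual. Concatenate words ${\cdot}^v\,{+}^{r+1}{-}$ with $0\le v\le\tau r$, choosing the mean values of $r$ and $v$ to be $\rho/\tr-1$ and $\rho_0/\tr$. This is possible since $\rho_0<\tau(\rho-\tr)$. Between the last positive particles of two consecutive words, $F$ grows by $\tau r-v\ge0$ and $G$ grows by $\tau r+v\ge0$. Hence $a^0(i,j)=F(q_j-1)$ and $b^0(i,j)=G(q_j-1)$, and their sum is even.

\smallskip
\emph{The pair $\bW$ in $D$.} Concatenate over $k\in\Z$ the words
\[
{+}^{\lceil\rho K\rceil}\,{\cdot}\,{-}^{\lceil\tr K\rceil}\,{\cdot}^{\lfloor\rho_0K\rfloor},\qquad K=K_0+|k|.
\]
Within a word, $a_i-i$ is largest at the rightmost positive particle. From one word to the next one on the left, this maximum changes by $(\kappa-\rho)K+O(1)$, which is negative for large $K_0$. So the long pair $(i,j)$ in each word is a front. Dually, $b_l-l\le b(i,j)-j$ for $l>j$. By the second condition of Lemma~\ref{l:front} all these fronts are immortal. The length of a word is small compared with its distance from the origin, so Lemma~\ref{l:select}(b) applies.

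\smallskip
\emph{The pair $\bV_\theta$ in $M_+$.} Let $\theta_0\le\theta\le1$, so that $0\le g<1$ and $\beta+\theta\ge2$. We first let two pure streams collide. For $i,j\ge0$ put
\[
n_j:=\lfloor\theta j\rfloor,\qquad a_i:=2\lfloor gi/2\rfloor,\qquad b_j:=2j-n_j+2\lfloor(\beta+\theta-2)j/2\rfloor.
\]
These are the initial data of the configuration with positive particles at $-a_i-(\tau+1)i$ and negative ones at $1+b_j+(\tau+1)j$. The sequence $b_j$ is strictly increasing, so $b(i,j)=b_j$ by the dual of Lemma~\ref{l:basic}(a).

Let $\langle u\rangle_j$ be the least integer $\ge u$ with the parity of $n_j$. The first equation of \eqref{e:rec} becomes $a(i,j)=\max\{a(i,j-1),\langle a(i-1,j)\rangle_j\}$. Its solution is
\[
a(i,j)=\max_{0\le k\le i}\big(a_k+\min\{i-k,n_j\}\big).
\]
For $j=0$ this is clear. For $j\ge1$ it follows by induction, because the $a_k$ are even and
\[
\min\{r,n_j\}=\max\big\{\min\{r,n_{j-1}\},\ \langle\min\{r-1,n_j\}\rangle_j\big\}\qquad(r\ge1).
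\]
The last identity is checked separately for $r<n_j$, $r=n_j$ and $r>n_j$.

Thus $a=L_\theta+O(1)$ and $b=\beta j+O(1)$ uniformly in the sector $i\ge j\ge0$. Consider a space-time window around the encounter $(2n,n)$ whose size is a small multiple of $n$. By \eqref{e:tp} and \eqref{e:table}, every particle in this window stays within a bounded distance of a straight line with the velocity given by $\bV_\theta$. Since $\mt(O_s)=0$ and $\mx(O_s)=s$, the lines of consecutive positive particles are $1/\rho$ apart, and those of negative particles are $1/\tr$ apart.

Take the configuration at the beginning of the encounter $(2n,n)$, shift this encounter to the origin, and pass to a sitewise limit along a subsequence. The dynamics is local, so the same description holds for the whole trajectory of the limit configuration. It has densities $\rho,\tr$ and velocities $\bV_\theta$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
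Pieces of configurations can be glued together if we reset to 1 the state of each particle that has lost its partner. The encounter $(i,j)$ depends only on the segment $[p_i,q_j]$, and by Lemma~\ref{l:vel} any particle can be used to compute the velocity. So $V$ is determined by any right half-line of the configuration, and $\tilde V$ by any left half-line. Gluing halves of the configurations from Lemma~\ref{l:examples}, and using Lemma~\ref{l:nec}, we obtain (a).

It remains to show that outside $R$ the velocities need not exist. By duality we consider $M_+\cup D$. For each column of \eqref{e:table} we have $\xi=\rho(V\mt-\mx)$ and $\eta=\tr(\tilde V\mt+\mx)$, as one checks on $\partial\Pi$ and on $\Lambda_\pm$. So the pair of velocities determines the linear functions $\mt$ and $\mx$, and hence $\ma$. Since $L_1(1,1)=1>\ma^0(1,1)$, the set $\cF$ contains two distinct points.

Suppose that they differ in the first coordinate; the other case is symmetric. Let $x',x''$ be configurations with the given densities and with velocities $V'\ne V''$. Let $x$ coincide with $x''$ on $[k!,(k+1)!)$ for odd $k$, and with $x'$ elsewhere. Then $x$ has the same densities. Consider scaling limits along $n=k!\,\lfloor\sqrt k\rfloor$. For even $k$ the functions $\mx,\mt$ of $x$ coincide on $\Sigma_+$, and hence on $\Lambda_+$, with those of $x'$. For odd $k$ they coincide with those of $x''$. By Lemma~\ref{l:vel}, the positive particles of $x$ have no average velocity.
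\end{proof}

In the periodic example of the Introduction, the initial long pair is a front. The increments of $\hat b$ are $1,1,5,1,1,5,\dots$, so $\theta=1$. The level of the front grows by 3 per spatial period, while $F$ grows by 1, and the front is immortal. Lemma~\ref{l:select} gives $g=1/4$ and $(V,\tilde V)=(43/85,9/17)$, in agreement with the table.

\section{Dynamics of an active tracer}\label{s:tracer}

It remains to consider a vanishing density, say $\tr=0$. This includes a single particle moving against the flow, whose velocity is given in \cite[Section 7]{Bl} for $\rho$ outside $[\frac1{\tau+2},\frac1{\tau+1}]$.

\begin{theorem}\label{t:tracer}
Let a configuration have densities $\rho\in[0,1]$ and $\tr=0$. Then every negative particle has the average velocity
\[
\tilde V=\max\Big\{\frac1\tau,\ \frac{1-(\tau-1)\rho}{1+(\tau-1)\rho}\Big\}.
\]
The possible values of $V$ are exactly $\min\{1,\frac1\rho-1\}$ and $\min\{1,\frac1\tau(\frac1\rho-1)\}$, both read as 1 for $\rho=0$.
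\end{theorem}

\begin{proof}
The long encounters in Lemma~\ref{l:seed}(a) lie in distinct rows and distinct columns. Hence $a-a^0$ and, dually, $b-b^0$ at $(i,j)$ do not exceed the number of negative particles in $[p_i,q_j]$. Up to bounded errors, $a^0$ and $b^0$ are the maxima of $F$ and $G$ on this segment. Put $\kappa^\pm:=\max\{\pm\kappa,0\}$, and note that $\tk>0$.

Let $\rho>0$. For fixed $j$ and $p_i=-n\to-\infty$ we have $i=\rho n+o(n)$, $a=\kappa^+n+o(n)$ and $b=o(n)$. By \eqref{e:tp}, $\tilde V=(\kappa^++2\rho)/(\kappa^++2\tau\rho)$, which is the stated value.

Suppose that a positive particle $i$ has infinitely many negative particles ahead of it. For $q_j=n\to\infty$ we have $j=o(n)$, $a=\kappa^-n+o(n)$ and $b=\tk n+o(n)$. At these encounters the ratio of its position to time tends to
\[
\frac{\tk-\kappa^-}{\tk+\kappa^-}=\min\Big\{1,\frac1\tau\Big(\frac1\rho-1\Big)\Big\}.
\]
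This is the only possible value of $V$, and it is attained if $q_{j+1}/q_j\to1$.

If there are finitely many negative particles ahead, restart the clock after particle $i$ has passed them. For this particle and those ahead of it, $p_i(t+1)=\min\{p_i(t)+1,p_{i-1}(t)-1\}$. Hence $p_i(t)=\min_{0\le r\le t}(p_{i-r}(0)+t-2r)$, and $V=\min\{1,\frac1\rho-1\}$.

Finally let $\rho=0$. Given a positive particle and a large $t$, add a negative particle in a vacant stretch at a distance between $4t$ and $5t$ ahead of it. This does not affect the given particle up to time $t$. At their encounter $a=o(t)$ and $j=o(t)$. So by then the given particle lags only $o(t)$ behind free motion, and $V=1$. By duality $\tilde V=1$.
\end{proof}

\end{document}
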